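\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\vf}{\mathbf f}
\newcommand{\vu}{\mathbf u}
\newcommand{\vw}{\mathbf w}
\newcommand{\vD}{\mathbf D}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Higher order evolution equations with damping]
{The range of small data global well-posedness for the semilinear evolution equation
with higher order fractional Laplacian and damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\partial_t^2u+\partial_tu+(-\Delta)^{\sigma/2}u=|u|^\rho$ on $\R^n$ with $\sigma>2$
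and small data in $H^s\cap H^{0,\alpha}$, $s\ge1$.
We extend the upper bounds on $\rho$ and $s$ in the global well-posedness theorem of
Fujiwara, Ikeda and Wakasugi, and we show that an additional lower bound on $\rho$ is necessary.
For $\sigma\ge5$, $n\ge2\sigma$ and $\rho$ not an even integer,
this determines the admissible $(s,\alpha,\rho)$ up to boundary cases.
It also turns out that the Fujita exponent is not critical in high dimensions,
even for smooth compactly supported data.
For the damped plate equation, small data of this kind give global solutions
for all $\rho>1+4/n$ if and only if $n\le17$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\subsection{Linear Problem}
Throughout the paper $\sigma>2$ and $m:=\sigma/2$. We begin with the equation
\begin{equation}\label{eq:lin}
\cL u:=\partial_t^2u+\partial_tu+(-\Delta)^{\sigma/2}u=0,\qquad (t,x)\in[0,\infty)\times\R^n.
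\end{equation}
For $\sigma=4$ it is the damped plate equation.
Karch \cite{Kar} showed that its solutions behave for large times like those of
$\partial_tu+(-\Delta)^{\sigma/2}u=0$.
Fujiwara, Ikeda and Wakasugi \cite{FIW} proved a pointwise bound for the low frequency kernel
and used it to study decay in weighted spaces.

High frequencies are damped exponentially, but a wave of frequency $\lambda$ travels
at a speed of order $\lambda^{m-1}$.
A weight $\jb{x}^\beta$ therefore costs $(m-1)\beta$ derivatives.
Theorem \ref{thm:lin} gives decay estimates which take this cost into account.
We shall see that the cost changes the critical exponent of the nonlinear problem.

\subsection{Nonlinear Problem}
Our main subject is the real-valued problem
\begin{equation}\label{eq:nl}
\begin{cases}
\cL u=\cN(u),&(t,x)\in[0,\infty)\times\R^n,\\
u(0,x)=u_0(x),\quad \partial_tu(0,x)=u_1(x),&x\in\R^n,
\end{cases}
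\end{equation}
where $\rho>1$ and $\cN\in C^1(\R)\cap C^\infty(\R\setminus\{0\})$ satisfies
\begin{equation}\label{eq:N}
|\cN^{(j)}(z)|\le C_j|z|^{\rho-j}\qquad(z\ne0,\ j\ge0).
\end{equation}
Examples are $\pm|z|^\rho$ and $\pm|z|^{\rho-1}z$.

For the classical damped wave equation, Todorova and Yordanov \cite{TY} and Zhang \cite{Z}
identified the critical exponent with the Fujita exponent $1+2/n$.
Its analogue for \eqref{eq:nl} is $1+\sigma/n$.
Chen, Fan and Zhang \cite{CFZ} proved small data global existence above this exponent for $n=1,2$.
Nonexistence below it follows from the test function method,
which D'Abbicco and Fujiwara \cite{DF} adapted to fractional operators.
The usual $(L^r\cap L^2)$--$L^2$ method needs $2/r\le\rho\le n/(n-2s)_+$ with $s\le m$,
so it reaches $1+\sigma/n$ only in low dimensions; see \cite[Theorem 1.2]{PDC} for a recent version.

The closest earlier result is \cite[Theorem 2.7]{FIW}.
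In every dimension, it asserts small data global well-posedness in $H^s\cap H^{0,\alpha}$
essentially under the conditions
\begin{equation}\label{eq:FIW}
s<\rho,\qquad
1+\frac{\sigma}{\min(n,\frac n2+\alpha)}<\rho<1+\frac{\min(n,\sigma)}{(n-2s)_+},
\end{equation}
with some boundary cases included.
We look for the exact range when $\sigma>2$.
In Theorem \ref{thm:gwp} we replace $\min(n,\sigma)$ by $\min(n,2\sigma)$,
which is the scaling limit if $n\ge2\sigma$.
For $\sigma\ge5$ we replace $s<\rho$ by the optimal condition $s<\sigma+\rho+\frac12$.
On the other hand, the lower bound in \eqref{eq:FIW} is not sufficient.
One also needs
\begin{equation}\label{eq:new}
\frac{\sigma}{\rho-1}\le\rho\Big(\frac n2+\frac{2s}{\sigma-2}\Big),
\end{equation}
and for $\sigma\ge4$ the strict form of this inequality is all that has to be added.

The reason for \eqref{eq:new} is as follows.
Within unit time, a singularity of Sobolev order $s$ is converted into a tail of size
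$|x|^{-n/2-s/(m-1)}$.
The nonlinearity $|u|^\rho$ removes the oscillation of this tail,
and so feeds it into the diffusive part of the solution before it is damped.
Smooth data do not avoid this effect, since $|u|^\rho$ creates singularities of order
$\sigma+\rho+\frac12$ on the zero set of $u_0$.

Several of our tools come from earlier work.
That $|f|^\rho$ can have almost $\rho+\frac12$ derivatives in $L^2$ is due to
Bourdaud and Meyer \cite{BM} and Oswald \cite{O} for $\rho=1$, and to Kateb \cite{Kat} for $\rho>1$.
The exchange of space derivatives for time derivatives goes back to Kato \cite{Kato}.
Pineau and Taylor \cite{PT} combined these two ideas, through a splitting into resonant and
nonresonant time frequencies, to study the highest Sobolev regularity for Schr\"odinger and heat equations.
Lemma \ref{lem:duh} adapts their strategy,
and Theorem \ref{thm:non}\,(iii) is the counterpart of their ill-posedness theorem.
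Parts (i) and (ii) of Theorem \ref{thm:non} are standard test function arguments.

\subsection{Notation and basic notions}
We write $A\lesssim B$ for $A\le CB$, $\jb{x}:=(1+|x|^2)^{1/2}$, and $p'$ for the conjugate exponent of $p$.
We use the constants
\[
\kappa:=\frac{\sigma}{\rho-1},\qquad d:=\Big(1-\frac\sigma4\Big)_+,\qquad
s^\sharp:=\sigma+\rho+\frac12,\qquad s^*:=\min(s^\sharp,\ \sigma+m\rho-1).
\]
Thus $d=0$ if $\sigma\ge4$, and $s^*=s^\sharp$ if $(\sigma-2)\rho\ge3$.
Let $H^{0,\alpha}:=\jb{x}^{-\alpha}L^2$ and
\[
\cH^s:=H^s\times H^{s-m},\qquad \mathcal D^{s,\alpha}:=\cH^s\cap(H^{0,\alpha}\times H^{0,\alpha}).
\]
The latter is the data space of \cite{FIW}.
Bold letters denote pairs: $\vf=(f_0,f_1)$ and $\vu=(u,\partial_tu)$.
The solution operator of \eqref{eq:lin} on pairs is $S(t)$,
and $\omega(\xi):=(|\xi|^\sigma-\frac14)^{1/2}$.

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be radial Littlewood--Paley projections,
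with symbols supported in $|\xi|\le2$ for $\lambda=1$ and in $\lambda/2\le|\xi|\le2\lambda$ otherwise.
We put $f_\lambda:=P_\lambda f$ and $[\vf]_\lambda:=|P_\lambda f_0|+\lambda^{-m}|P_\lambda f_1|$.
For a Lebesgue or mixed Lebesgue space $E$ and $\beta\ge0$, let
\begin{align*}
\|f\|_{E[\beta]}&:=\sup_{R\ge0}(1+R)^\beta\|1_{|x|\ge R}f\|_E,\\
\|\vf\|_{Z^\beta}&:=\sum_{\lambda\ge2}\lambda^d
\Big(\lambda^{(m-1)\beta}\|[\vf]_\lambda\|_{L^2}+\|[\vf]_\lambda\|_{L^2[\beta]}\Big).
\end{align*}
We put $J:=[-2,2]$, and $L^qL^p$ means $L^q(J;L^p(\R^n))$.
In $L^p_xL^\infty_t$ and $L^p_xH^a_t$ the time norm is taken first, over $\R$.

An \emph{$\cH^s$-solution} of \eqref{eq:nl} on $I=[0,T]$ or $[0,\infty)$ is a function $u$ with
$\vu\in C(I;\cH^s)$ and $\cN(u)\in L^1_{\rm loc}(I;L^1+L^2)$ such that
\[
\vu(t)=S(t)(u_0,u_1)+\int_0^tS(t-\tau)\big(0,\cN(u(\tau))\big)\,d\tau .
\]
Let $\cL^*:=\partial_t^2-\partial_t+(-\Delta)^{\sigma/2}$.
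If $\Psi\in C^2([0,\infty);H^\infty)$ vanishes after some time in $I$, such a solution satisfies
\begin{equation}\label{eq:weak}
\int_0^\infty\!\!\int u\,\cL^*\Psi=\int_0^\infty\!\!\int\cN(u)\Psi
+\int\big((u_0+u_1)\Psi(0)-u_0\,\partial_t\Psi(0)\big).
\end{equation}

\section{Main Results}
\subsection{Linear Problem}
We first state the decay estimates.

\begin{Theorem}[Weighted decay estimates]\label{thm:lin}
Let $1\le p_1\le p_2$, $2\le p_2<\infty$ and $0\le\beta_2\le\beta_1$.
Assume that $\beta_1=0$ or $n/p_1+\beta_1<n$. Then for $t\ge-4$,
\begin{equation}\label{eq:low}
\|S(t)P_1\vf\|_{L^{p_2}[\beta_2]}\lesssim
\jb{t}^{-\frac1\sigma(\frac n{p_1}+\beta_1-\frac n{p_2}-\beta_2)}\|\vf\|_{L^{p_1}[\beta_1]},
\end{equation}
and $\vf$ may be replaced by $P_1\vf$ on the right. For $0\le\beta<n/2$ and $t\ge-4$,
\begin{equation}\label{eq:high}
\|S(t)\vf\|_{Z^\beta}\lesssim e^{-t/4}\|\vf\|_{Z^\beta}.
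\end{equation}
\end{Theorem}

\subsection{Nonlinear Problem}
Our existence theorem is the following.

\begin{Theorem}[Global well-posedness]\label{thm:gwp}
Let $n\ge1$, $\sigma>2$, $\alpha\ge0$, and let $\cN$ satisfy \eqref{eq:N}. Assume
\begin{equation}\label{eq:loc}
1\le s<s^*,\qquad \rho<1+\frac{\min(n,2\sigma)}{(n-2s)_+},
\end{equation}
and, with $\beta_*:=(1-\frac ds)\min(\alpha,\frac s{m-1})$,
\begin{equation}\label{eq:glob}
\kappa<\gamma_*:=\min\Big(n,\ \frac n2+\alpha,\ \rho\Big(\frac n2+\beta_*\Big)\Big).
\end{equation}
Let $\kappa<\gamma<\gamma_*$.
If $\varepsilon:=\|(u_0,u_1)\|_{\mathcal D^{s,\alpha}}$ is small enough,
then \eqref{eq:nl} has a unique global $\cH^s$-solution.
It depends continuously on the data, locally uniformly in time, and
\[
\|\vu(t)\|_{\cH^s}\lesssim\varepsilon\jb{t}^{-\frac1\sigma(\gamma-\frac n2)_+}.
\]
\end{Theorem}

The next theorem collects the obstructions.

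\begin{Theorem}[Nonexistence]\label{thm:non}
Let $\sigma>2$, $s\ge1$, $\alpha\ge0$ and $\cN(u)=|u|^\rho$. Assume one of the following:
\begin{enumerate}
\item[(i)] $\kappa>\min(n,\frac n2+\alpha)$;
\item[(ii)] $s<\frac n2-\kappa$;
\item[(iii)] $s\ge s^\sharp$ and $\rho$ is not an even integer;
\item[(iv)] $s<s^*$ and $\kappa>\rho(\frac n2+\frac s{m-1})$;
\item[(v)] $(m-1)\rho>1$ and $\kappa>\rho(\frac n2+\frac{s^\sharp}{m-1})$.
\end{enumerate}
Then there is $\psi\in H^s\cap H^{0,\alpha}$ such that, for all small $\varepsilon>0$,
the problem \eqref{eq:nl} with data $(\varepsilon\psi,0)$ has no global $\cH^s$-solution.
In case {\rm(v)}, and if $\kappa>n$, one can take $\psi\in C_c^\infty$.
\end{Theorem}

Together the two theorems give the following description.

\begin{Corollary}[The exact range]\label{cor:range}
Let $\sigma\ge4$ and $(\sigma-2)\rho\ge3$; the latter is automatic if $\sigma\ge5$.
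Let $n\ge2\sigma$, $s\ge1$, $\alpha\ge0$ and $\cN(u)=|u|^\rho$, where $\rho$ is not an even integer.
All small data in $\mathcal D^{s,\alpha}$ give global $\cH^s$-solutions if
\[
\frac n2-\frac\sigma{\rho-1}<s<\sigma+\rho+\frac12,\qquad
\frac\sigma{\rho-1}<\min\Big(n,\ \frac n2+\alpha,\ \rho\Big(\frac n2+\frac{2s}{\sigma-2}\Big)\Big).
\]
These three inequalities are also necessary, if equality is allowed in the first and the third.
\end{Corollary}

For smooth data, we say that (G) holds if for every $\psi_0,\psi_1\in C_c^\infty$
and all small $\varepsilon>0$ the data $(\varepsilon\psi_0,\varepsilon\psi_1)$
give a global $\cH^1$-solution of \eqref{eq:nl} with $\cN(u)=|u|^\rho$.

\begin{Corollary}[Smooth compactly supported data]\label{cor:smooth}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\sigma\ge5$ and $\rho_c:=\max(1+\sigma/n,\rho_1)$, where $\rho_1>1$ is the root of
\[
\rho(\rho-1)\Big(\frac n2+\frac{2\sigma+2\rho+1}{\sigma-2}\Big)=\sigma .
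\]
Then {\rm(G)} fails if $\rho<\rho_c$, and it holds if $\rho>\rho_c$ and $\frac n2-\kappa<s^\sharp$.
\item[(b)] Let $\sigma=4$. Then {\rm(G)} holds for every $\rho>1+4/n$ if and only if $n\le17$.
\end{enumerate}
\end{Corollary}

Since $\rho_c<1+2\sigma/n$, the condition $\frac n2-\kappa<s^\sharp$ holds near $\rho_c$.
Hence $\rho_c$ is the critical exponent in every dimension.
As $n\to\infty$ we have $\rho_c=1+2\sigma/n+O(n^{-2})$.

\begin{Remark}
Theorem \ref{thm:non}\,{\rm(iv)} shows that \cite[Theorem 2.7]{FIW}, as stated in the arXiv version,
fails for every $\sigma>2$ when $n$ is large.
An example is $\sigma=4$, $n=8$, $s=1$, $\alpha=5$, $\rho=1.52$.
The cause is that the weighted high frequency bound in \cite[Theorem 2.3]{FIW}
omits the loss of $(m-1)\beta$ derivatives. This objection does not concern $\sigma\le2$.
\end{Remark}

\begin{Remark}
We do not treat $\sigma\le2$, $s<1$, or the boundary cases left in Corollary \ref{cor:range}.
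Three features of Theorem \ref{thm:gwp} are not claimed to be optimal:
the bound $s<s^*$ when $s^*<s^\sharp$, the factor $1-d/s$ when $\sigma<4$,
and the upper bound on $\rho$ when $2s<n<2\sigma$.
\end{Remark}

\section{Proof of Theorem \ref{thm:lin}}
The entries of the symbol of $S(t)$ are entire functions $e(t,z)$ of $z=|\xi|^\sigma$.
The characteristic roots are $-\frac12\pm(\frac14-z)^{1/2}$, and hence
\[
|\partial_z^je(t,z)|\le C_j\jb{t}^je^{-c\jb{t}z}
\]
for $t\ge-4$ and bounded $z\ge0$.
Let $T:=\jb{t}^{1/\sigma}$, and let $\phi\in C_c^\infty$ be equal to $1$ on the unit ball.
The function $M(\eta):=e(t,|\eta/T|^\sigma)\phi(\eta/T)$ satisfies uniform Schwartz bounds for $|\eta|\ge\frac12$,
and $|\nabla^j(M-M(0))|\lesssim|\eta|^{\sigma-j}$ for $|\eta|\le1$.
A dyadic decomposition and integration by parts show that the kernel $K_{1,t}$ of $S(t)\phi(D)$ satisfies
\begin{equation}\label{eq:K1}
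|K_{1,t}(x)|\lesssim T^{-n}\jb{x/T}^{-n-\sigma}\lesssim|x|^{-n};
\end{equation}
compare \cite[Lemma 3.2]{FIW}.

To estimate $K_{1,t}*f$ in $L^{p_2}(|x|\ge R)$, let $\|f\|_{L^{p_1}[\beta_1]}=1$,
put $R_1:=\max(R,T)$, and split $f$ at $|y|=R_1/2$.
By Young's inequality, the outer part contributes $O(T^{n/p_2-n/p_1}R_1^{-\beta_1})$.
The inner part has $L^1$ norm $O(R_1^{n-n/p_1-\beta_1})$,
and on the relevant region the kernel has $L^{p_2}$ norm $O(R_1^{n/p_2-n})$.
After multiplication by $R_1^{\beta_2}$, both contributions are largest at $R_1=T$.
This proves \eqref{eq:low}.
Taking $\phi=1$ on $|\xi|\le2$ gives the version with $P_1\vf$.

For $\lambda\ge2$, let $K_{\lambda,t}$ be the kernel of $S(t)$ cut off to
the support of $P_\lambda$ or to a slightly larger annulus.
Nonstationary phase gives, for every $M$,
\begin{equation}\label{eq:Kl}
|K_{\lambda,t}(x)|\le C_Me^{-t/2}\lambda^{-M}|x|^{-n}
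\qquad\text{if }|x|\ge C_0\jb{t}\lambda^{m-1}.
\end{equation}
We also record an elementary bound.
Let $0\le\beta<n/2$, $1\le p_1\le2\le p_2$ and $R\ge1$, and suppose $|K(x)|\le|x|^{-n}$ for $|x|\ge R/2$.
H\"older's inequality on dyadic shells gives
\begin{equation}\label{eq:split}
\|K*(1_{|y|<R/2}f)\|_{L^{p_2}(|x|\ge R)}
\lesssim R^{-n/2}\|f\|_{L^1(|y|<R)}\lesssim R^{-\beta}\|f\|_{L^{p_1}[\beta]}.
\end{equation}
By Minkowski's inequality, the same holds with an additional outer $L^2_t$ norm.

Now $\|[S(t)\vf]_\lambda\|_{L^2}\lesssim e^{-t/2}\|[\vf]_\lambda\|_{L^2}$.
This controls the radii $R\le2C_0\jb{t}\lambda^{m-1}$ in the weighted norm, at the cost of a factor $\jb{t}^\beta$.
For larger $R$ we split $P_\lambda\vf$ at $|y|=R/2$.
We apply the $L^2$ bound to the outer part, and \eqref{eq:Kl} and \eqref{eq:split} to the inner part.
Summing over $\lambda$ proves \eqref{eq:high}. \qed

\section{Fundamental estimates on dyadic pieces}
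For $0\le\theta<n/2$, define
\[
\frac n{p_\theta}:=\frac n2-\theta,\qquad \Theta(\theta):=\theta-\frac m2\min(\theta,1).
\]

\begin{Lemma}[Strichartz estimates]\label{lem:str}
Let $\theta,\theta'\in[0,n/2)$ and $2+4/n\le q<\infty$.
Let $\cL v=G$ on $J$, where $v$ and $G$ have spatial frequencies in the support of $P_\lambda$. Put
\[
E:=\|v(0)\|_{L^2}+\lambda^{-m}\|\partial_tv(0)\|_{L^2}+\lambda^{\Theta(\theta')-m}\|G\|_{L^2L^{p_{\theta'}'}}.
\]
Then $V:=|v|+\lambda^{-m}|\partial_tv|$ satisfies
\[
\|V\|_{L^\infty L^2}+\lambda^{-\Theta(\theta)}\|V\|_{L^2L^{p_\theta}}
+\lambda^{\frac{n+m}q-\frac n2}\|V\|_{L^qL^q}\lesssim E.
\]
\end{Lemma}

\begin{proof}
For bounded $\lambda$ this follows from Bernstein's inequality.
For large $\lambda$, the function $e^{t/2}v$ is expressed through the propagators $e^{\pm it\omega(D)}$.
On the unit annulus, $\lambda^{-m}\omega(\lambda\xi)$ converges smoothly to $|\xi|^m$,
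whose Hessian is nondegenerate.
So the rescaled propagators are bounded on $L^2$, and their $L^1$--$L^\infty$ norms are $O(\jb{t}^{-n/2})$.
Under these two conditions, \cite[Theorem 1.2]{KT} gives the homogeneous and retarded estimates
for all spaces $L^r_tL^{p_\theta}_x$ with $2/r\le\min(\theta,1)$ and their duals.
Scaling back produces the factor $\lambda^{\theta-m/r}$ for each such space.
We take $2/r=\min(\theta,1)$ and use H\"older's inequality on $J$, and likewise for $\theta'$.
For the last term we take $r=p_\theta=q$.
\end{proof}

Next we fix the exponents.

\begin{Lemma}\label{lem:exp}
Assume \eqref{eq:loc} and $\kappa\le n$. There is $q\in[2+4/n,\infty)$ such that
\[
\frac n2-\frac nq<s,\qquad g:=\frac{(\rho-1)n}q<\min\Big(\frac n2,\sigma\Big),
\]
and such that $g\ge1$ if $n\ge3$ and $n(m-1)\ge2$.
Put $\vartheta:=\min(g,1)$ and $\delta_0:=m-g+\frac m2\min(g,2)$,
and let $I$ be the closed interval with endpoints $\vartheta$ and $g-\vartheta$.
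Then $0<\delta_0\le\sigma-g$, and for $\theta\in I$,
\begin{equation}\label{eq:id}
\Theta(\theta)+\Theta(g-\theta)=m-\delta_0,\qquad
\frac1{p_{g-\theta}'}=\frac1{p_\theta}+\frac{\rho-1}q .
\end{equation}
Moreover, there are $\theta_0,\theta_1\in I$ and $0<a<a'<\rho+\frac12$ such that
\begin{align}
&\Theta(\theta_0)\le d<\Theta(\theta_0)+\delta_0,\label{eq:th0}\\
&s-\Theta(\theta_1)-\delta_0<ma<ma'<s-\Theta(\theta_1).\label{eq:th1}
\end{align}
If $s\ge\sigma$, we can and do take $\theta_1=g-\vartheta$.
\end{Lemma}

\begin{proof}
Take $n/q$ slightly larger than $(n/2-s)_+$. Then $q\ge2+4/n$, because $s\ge1$.
At $q=2+4/n$ we would have $g\ge mn/(n+2)$, because $\kappa\le n$.
Hence if $n\ge3$, $n(m-1)\ge2$ and $g<1$, we may decrease $q$ until $g=1$.
The bounds on $\delta_0$ and \eqref{eq:id} follow by inspection,
since $I\subset[0,1]$ if $g\le2$ and $I=[1,g-1]$ otherwise.

We have $\Theta(\vartheta)\le d<\frac12$ and $\Theta(g-\vartheta)+\delta_0=m-\Theta(\vartheta)>d$.
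So $\theta_0$ exists by continuity.

For \eqref{eq:th1} we need $0<s-\Theta(\theta_1)<m(\rho+\frac12)+\delta_0$.
At $\theta_1=g-\vartheta$, the upper bound reads
\[
s<m\Big(\rho+\frac32\Big)+\vartheta\Big(\frac m2-1\Big).
\]
If $\vartheta=1$ or $m\le2$, this follows from $s<\sigma+m\rho-1$.
Otherwise $m>2$ and $n\le2$, so that $\rho\ge3$ and $s<s^\sharp\le m(\rho+\frac32)$.
Thus $\theta_1=g-\vartheta$ works if $s>\Theta(g-\vartheta)$, in particular if $s\ge\sigma$.
If not, then since $s-\Theta(\vartheta)>\frac12$, there is $\theta_1\in I$ with $s-\Theta(\theta_1)=\frac12$.
\end{proof}

In Sections \ref{sec:duh} and \ref{sec:nonl} we assume \eqref{eq:loc} and $\kappa\le n$.
We fix $\delta>0$ so small that
\begin{equation}\label{eq:delta}
s+2\delta\le ma+\Theta(\theta_1)+\delta_0,\qquad b:=s+2\delta-\sigma<\min\Big(s-g,\ \rho+\frac12\Big).
\end{equation}

\section{Estimates for the Duhamel term}\label{sec:duh}
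\subsection{The solution space and the auxiliary space}
Let $\chi\in C_c^\infty(-2,2)$ satisfy $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.
The spaces $X$ and $Y$ consist of real functions supported in $J\times\R^n$, with the norms
\begin{align*}
\|u\|_X&:=\|u\|_{L^\infty H^s}+\|u\|_{L^q_xL^\infty_t}+\|u\|_{L_x^{p_{\theta_1}}H^{a'}_t},\\
\|F\|_Y&:=\|F\|_{L^\infty H^b}+\|F\|_{L^{q/\rho}_xL^\infty_t}+\|F\|_{L_x^{p_{g-\theta_1}'}H^a_t}.
\end{align*}
Here $q/\rho>1$, since $n\rho/q=g+n/q<n$.

\subsection{Unweighted and weighted estimates}
\begin{Lemma}\label{lem:duh}
Let $\cL w=F\in Y$ and $\vw(0)=\vf\in\cH^s$. Then
\[
\|\chi w\|_X\lesssim\|\vf\|_{\cH^s}+\|F\|_Y .
\]
If $\vf=0$, then $\vw\in C(J;\cH^{s+\delta})$ with norm at most $C\|F\|_Y$.
\end{Lemma}

\begin{proof}
Let $\|\vf\|_{\cH^s}+\|F\|_Y=1$.
For $\lambda\ge2$ put $r_\lambda(\tau):=r(\tau/\lambda^m)$,
where $r\in C_c^\infty(\R\setminus\{0\})$ is even and equals $1$ for $2^{-m-1}\le|\tau|\le2^{m+1}$.
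Let $r_1\in C_c^\infty(\R)$ be even and equal to $1$ for $|\tau|\le2^{m+1}$.
Using the space-time Fourier transform, define
\[
\widehat{G_\lambda}:=r_\lambda\widehat{F_\lambda},\qquad
\widehat{z_\lambda}:=\frac{1-r_\lambda(\tau)}{|\xi|^\sigma-\tau^2+i\tau}\widehat{F_\lambda},\qquad
v_\lambda:=w_\lambda-z_\lambda .
\]
Then $\cL v_\lambda=G_\lambda$.

\emph{The nonresonant part.}
On the relevant support, the denominator has size $\lambda^\sigma+\tau^2$.
Hence $z_\lambda=k_\lambda*F_\lambda$, where the time Fourier transform of $k_\lambda$ satisfies
\[
|\partial_\tau^j\mathcal F_tk_\lambda(\tau,x)|\lesssim(\lambda^m+|\tau|)^{-2-j}\lambda^n\jb{\lambda x}^{-n-\sigma}.
\]
With the integrable function $h(t):=|t|^{-1/2}\jb{t}^{-2}$, it follows that
\begin{equation}\label{eq:kl}
|k_\lambda|+\lambda^{-m}|\partial_tk_\lambda|\lesssim
\lambda^{-\sigma}\,\lambda^mh(\lambda^mt)\,\lambda^n\jb{\lambda x}^{-n-\sigma}.
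\end{equation}
Young's inequality, together with Plancherel's theorem in $t$, gives
\begin{gather*}
\|z_\lambda\|_{L^\infty L^2}+\lambda^{-m}\|\partial_tz_\lambda\|_{L^\infty L^2}
\lesssim\lambda^{-\sigma-b}=\lambda^{-s-2\delta},\\
\|z_\lambda\|_{L^q_xL^\infty_t}\lesssim\lambda^{g-\sigma},\qquad
\|z_\lambda\|_{L^{p_{\theta_1}}_xH^{a'}_t}\lesssim\lambda^{g-\sigma+m(a'-a)}.
\end{gather*}
The last two bounds are summable, because $m(a'-a)<\delta_0\le\sigma-g$.

\emph{The resonant part.}
Since $p'_{g-\theta_1}\le2$, Minkowski's inequality gives
\[
\|G_\lambda\|_{L^2(\R;L^{p'_{g-\theta_1}})}\lesssim\lambda^{-ma}.
\]
We apply Lemma \ref{lem:str} to $v_\lambda$ with $\theta'=g-\theta_1$.
By \eqref{eq:id} and \eqref{eq:delta}, the quantity $E$ there satisfies
\begin{equation}\label{eq:E}
E\lesssim\|[\vf]_\lambda\|_{L^2}+\lambda^{-s-2\delta}\lesssim\lambda^{-s}.
\end{equation}
The first inequality proves the assertion for $\vf=0$, and with it the bound in $L^\infty H^s$.
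By the one-dimensional Gagliardo--Nirenberg inequality in $t$,
\[
\|\chi v_\lambda\|_{L^q_xL^\infty_t}\lesssim
\|\chi v_\lambda\|_{L^qL^q}^{1-1/q}\|\partial_t(\chi v_\lambda)\|_{L^qL^q}^{1/q}
\lesssim\lambda^{\frac n2-\frac nq-s},
\]
which is summable. Next, Bernstein's inequality gives
\[
\|\partial_t^jG_\lambda\|_{L^2L^{p_{\theta_1}}}\lesssim\lambda^{mj+g-ma}\le\lambda^{m(j+2)+\Theta(\theta_1)-s}.
\]
We claim that $\|\partial_t^jv_\lambda\|_{L^2L^{p_{\theta_1}}}\lesssim\lambda^{mj+\Theta(\theta_1)-s}$ for all $j$.
For $j=0,1$ this is Lemma \ref{lem:str}, and for $j\ge2$ it follows inductively from the equation.
Since $p_{\theta_1}\ge2$, Minkowski's inequality and interpolation now yield
\[
\|\chi v_\lambda\|_{L^{p_{\theta_1}}_xH^{a'}_t}\lesssim\lambda^{ma'+\Theta(\theta_1)-s}.
\]
This is summable by \eqref{eq:th1}.
\end{proof}

In what follows, $\iota:=1$ if $\beta>0$ and $\iota:=0$ if $\beta=0$.

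\begin{Lemma}\label{lem:wduh}
Let $0\le\beta<n/2$ and $(m-1)\beta\le s-d$.
Let $\cL w=F=F_1+F_2\in Y$ and $\vw(0)=0$, and put
\[
B:=\|F_1\|_{L^2L^2[\beta]}+\|F_2\|_{L^2L^{p'_{g-\theta_0}}[\beta]} .
\]
Then
\[
\sup_{t\in J}\big(\|\vw(t)\|_{Z^\beta}+\|w(t)\|_{L^2[\beta]}\big)+\|w\|_{L^2L^{p_{\theta_0}}[\beta]}
\lesssim B+\iota\|F\|_Y .
\]
If instead $\vw=S(t)\vf$, then
$\|(1-P_1)w\|_{L^2L^{p_{\theta_0}}[\beta]}\lesssim\|\vf\|_{Z^\beta}$.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:str}, \eqref{eq:id} and \eqref{eq:th0}, there is $c>0$ such that
\begin{equation}\label{eq:unw}
\lambda^d\|[\vw]_\lambda\|_{L^\infty L^2}+\|w_\lambda\|_{L^2L^{p_{\theta_0}}}
\lesssim\lambda^{-c}\big(\|F_1\|_{L^2L^2}+\|F_2\|_{L^2L^{p'_{g-\theta_0}}}\big).
\end{equation}
This settles the case $\beta=0$.
For $\beta>0$, we restrict the left-hand side to $|x|\ge R$ and multiply by $(1+R)^\beta$.

If $R\ge C\lambda^{m-1}$ with $C$ large, we split the source at $|y|=R/2$.
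We use \eqref{eq:unw} for the outer part, and \eqref{eq:K1}--\eqref{eq:split} for the inner part.
The result is $O(\lambda^{-c}B)$.

If $R\le C\lambda^{m-1}$, then $(1+R)^\beta\lesssim\lambda^{(m-1)\beta}\le\lambda^{s-d}$.
Write $w_\lambda=v_\lambda+z_\lambda$ as in the previous proof.
By that proof, \eqref{eq:E} and \eqref{eq:th0},
\[
\lambda^{s-d}\big(\lambda^d\|[\vw]_\lambda\|_{L^\infty L^2}+\|v_\lambda\|_{L^2L^{p_{\theta_0}}}\big)
\lesssim\lambda^{-2\delta}\|F\|_Y .
\]
This also controls the first term in the $Z^\beta$ norm.
For $z_\lambda$, \eqref{eq:kl}, Bernstein's inequality and \eqref{eq:split} give
$\|z_\lambda\|_{L^2L^{p_{\theta_0}}[\beta]}\lesssim\lambda^{g-\sigma}B$.
Summing over $\lambda$ proves the first assertion.
The second is proved like \eqref{eq:high}, with Lemma \ref{lem:str} in place of the $L^2$ bound.
\end{proof}

\section{Estimates for nonlinearity}\label{sec:nonl}
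We use a one-dimensional estimate of the type found in \cite{BM,O,Kat,PT}.
Appendix \ref{app} contains a proof under \eqref{eq:N}.

\begin{Lemma}\label{lem:1d}
Let $0<a<a'$ and $a<\rho+\frac12$. For real $f\in L^\infty(\R)\cap H^{a'}(\R)$,
\[
\|\cN(f)\|_{H^a(\R)}\lesssim\|f\|_{L^\infty}^{\rho-1}\|f\|_{H^{a'}(\R)} .
\]
\end{Lemma}

\begin{Lemma}\label{lem:XY}
We have $\|\cN(u)\|_Y\lesssim\|u\|_X^\rho$.
\end{Lemma}

\begin{proof}
The bound in $L^{q/\rho}_xL^\infty_t$ is immediate.
The bound in $L^{p'_{g-\theta_1}}_xH^a_t$ follows from Lemma \ref{lem:1d} in the variable $t$
and H\"older's inequality in $x$.
It remains to prove $\|\cN(f)\|_{H^b}\lesssim\|f\|_{H^s}^\rho$. Note that $H^s\subset L^q$.

If $b\le0$, let $\theta:=\min(s,g)$.
Then $H^s\subset L^{p_\theta}$, so that $\cN(f)\in L^{p'_{g-\theta}}\subset H^{\theta-g}\subset H^b$.

If $0<b<1$, the claim follows from $b<s-g$ and
\[
\|\cN(f(\cdot+y))-\cN(f)\|_{L^2}\lesssim\|f\|_{L^q}^{\rho-1}\|f(\cdot+y)-f\|_{L^{p_g}}
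\lesssim|y|^{\min(1,s-g)}\|f\|_{H^s}^\rho .
\]

If $b\ge1$, choose $b<b'<s-g$ and apply Lemma \ref{lem:1d} in each variable $x_j$.
This suffices if $s>n/2$, since $f$ is then bounded.
Otherwise $g<s-b\le n/2-1$.
Define $q_1,q_2\in[2,\infty)$ by
\[
\frac{n-1}{q_1}=\frac nq,\qquad (n-1)\Big(\frac12-\frac1{q_2}\Big)=g,
\]
so that $(\rho-1)/q_1+1/q_2=1/2$.
Let $x'$ denote the other variables. Bernstein's inequality gives
\[
\|f_\lambda\|_{L^{q_1}_{x'}L^\infty_{x_j}}\lesssim\lambda^{\frac n2-\frac nq}\|f_\lambda\|_{L^2},\qquad
\|f_\lambda\|_{L^{q_2}_{x'}H^{b'}_{x_j}}\lesssim\lambda^{b'+g}\|f_\lambda\|_{L^2}.
\]
Both are summable, and H\"older's inequality in $x'$ finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:gwp} and \ref{thm:non}}
Both proofs start from a solution on a unit time interval.

\begin{Lemma}\label{lem:loc}
Assume \eqref{eq:loc} and $\kappa\le n$, and let $\eta:=\|\vf\|_{\cH^s}$ be small.
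There is $u=\chi(w+D)\in X$, where $\vw=S(t)\vf$, $\cL D=\cN(u)$ and $\vD(0)=0$, such that
\begin{equation}\label{eq:smooth}
\|u\|_X\lesssim\eta,\qquad \|\cN(u)\|_Y+\sup_{t\in J}\|\vD(t)\|_{\cH^{s+\delta}}\lesssim\eta^\rho .
\end{equation}
On $[0,1]$ it is the unique $\cH^s$-solution with data $\vf$, and it depends continuously on $\vf$.
\end{Lemma}

\begin{proof}
By Lemmas \ref{lem:duh} and \ref{lem:XY}, the map $u\mapsto\chi(w+D)$ preserves a ball of radius $C\eta$ in $X$.
We have $H^s\subset L^{p_\vartheta}$, because $\vartheta\le1\le s$.
By Fatou's lemma, the ball is complete in the metric of $L^2L^{p_\vartheta}$.
Lemma \ref{lem:str} and \eqref{eq:id} give
\[
\|D-\tilde D\|_{L^2L^{p_\vartheta}}\lesssim
\sum_\lambda\lambda^{-\delta_0}\|\cN(u)-\cN(\tilde u)\|_{L^2L^{p'_{g-\vartheta}}}
\lesssim\eta^{\rho-1}\|u-\tilde u\|_{L^2L^{p_\vartheta}},
\]
so the map is a contraction.

This estimate uses only smallness in $L^\infty H^s$.
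Any other $\cH^s$-solution is still small shortly after a time up to which it agrees with $u$.
Uniqueness follows.
The same estimate gives Lipschitz dependence of $u$ on $\vf$ in $L^2L^{p_\vartheta}$,
and hence of $\vD$ in $C(J;\cH^{-n})$.
Interpolation with \eqref{eq:smooth} gives continuity in $C(J;\cH^s)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gwp}}
Replace $\gamma$ by $\max(\gamma,n/2)$.
Then $\kappa<\gamma<n$ and $0\le\gamma-n/2\le\alpha$. Put
\[
\beta:=\Big(\frac\gamma\rho-\frac n2\Big)_+,\qquad \frac np:=\frac\gamma\rho-\beta,\qquad
e_0:=\frac{\gamma-n/2}\sigma,\qquad e_1:=\frac\gamma\kappa>1 .
\]
Either $\beta=0$ and $2\le p\le2\rho$, or $0<\beta<\beta_*$ and $p=2$.
In both cases Lemma \ref{lem:wduh} applies. For a pair $\vf$, define
\begin{gather*}
L(\vf):=\|P_1\vf\|_{L^p[\beta]},\qquad
H(\vf):=\|\vf\|_{Z^\beta}+\iota\|(1-P_1)\vf\|_{\cH^s},\qquad \eta(\vf):=\|\vf\|_{\cH^s},\\
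\cB:=L^\rho+(\eta+H)^{\rho-1}H .
\end{gather*}
Since $\iota\eta\lesssim L+H$, we have $\iota\eta^\rho\lesssim\cB$.

\emph{Step 1: one unit of time.}
Let $L,H,\eta$ be small. We claim that $\vD$ in Lemma \ref{lem:loc} satisfies, for $t\ge0$,
\begin{equation}\label{eq:step}
\begin{gathered}
H(S(t)\vD(1))\lesssim e^{-t/4}\cB,\qquad L(S(t)\vD(1))\lesssim\jb{t}^{-e_1/\rho}\cB,\\
\|S(t)P_1\vD(1)\|_{L^2}\lesssim\jb{t}^{-e_0}\cB .
\end{gathered}
\end{equation}
Write $u=\chi(\ell+y)$ with $\ell:=P_1w$.
Split $\cN(u)=F_1+F_2$ according to whether $|y|\le|\ell|$ or not.
Then $|F_1|\lesssim|\ell|^\rho$ and $|F_2|\lesssim|y|^\rho$. By \eqref{eq:low},
\[
\|F_1\|_{L^\infty L^2[\beta]}+\|F_1\|_{L^\infty L^{p/\rho}[\rho\beta]}\lesssim L^\rho .
\]
Let $A:=\|y\|_{L^2L^{p_{\theta_0}}[\beta]}+\|y\|_{L^\infty L^2[\beta]}$.
By H\"older's inequality, the quantity $B$ of Lemma \ref{lem:wduh} is $O(L^\rho+\eta^{\rho-1}A)$.
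The same holds for the Picard iterates starting from $D=0$.
By Lemma \ref{lem:wduh} and \eqref{eq:high}, their norms satisfy
\[
A_0\lesssim H,\qquad A_{j+1}\lesssim H+\cB+\eta^{\rho-1}A_j .
\]
By Fatou's lemma, $A\lesssim H+L^\rho$, and so $B\lesssim\cB$.
The first bound in \eqref{eq:step} now follows from Lemma \ref{lem:wduh}, \eqref{eq:smooth} and \eqref{eq:high}.

If $\beta>0$, then $\|F_2\|_{L^\infty L^{p/\rho}[\rho\beta]}\lesssim A^\rho\lesssim\cB$.
If $\beta=0$, put $r_0:=\max(1,2/\rho)\le p/\rho$.
Then $\|F_2\|_{L^\infty L^{r_0}}\lesssim\eta^{\rho-1}A\lesssim\cB$;
for $\rho>2$ we use here that $2<2(\rho-1)<q$.
Since $n\rho/p+\rho\beta=\gamma<n$, the other two bounds in \eqref{eq:step} follow by applying \eqref{eq:low} to
\[
S(t)P_1\vD(1)=\int_0^1S(t+1-\tau)P_1\big(0,\cN(u(\tau))\big)\,d\tau .
\]
If $\rho<2$, the bound $\|\cN(u)\|_{L^{2/\rho}}\lesssim\eta^\rho$ also gives
\begin{equation}\label{eq:extra}
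\|S(t)P_1\vD(1)\|_{L^2}\lesssim\jb{t}^{-n/(2\kappa)}\eta^\rho .
\end{equation}

\emph{Step 2: the data.}
Let $\vf=(u_0,u_1)$.
Then $\|[\vf]_\lambda\|_{L^2}\lesssim\varepsilon\lambda^{-s}$ and $\|[\vf]_\lambda\|_{L^2[\alpha]}\lesssim\varepsilon$.
If $\beta>0$, it follows that $\|[\vf]_\lambda\|_{L^2[\beta]}\lesssim\varepsilon\lambda^{-s(1-\beta/\alpha)}$.
The condition $\beta<\beta_*$ means that $d<s(1-\beta/\alpha)$ and $d+(m-1)\beta<s$.
Hence $H(\vf)\lesssim\varepsilon$, and this is also true if $\beta=0$.
We apply Theorem \ref{thm:lin} with $(p_1,\beta_1)=(2,\gamma-n/2)$.
It shows that \eqref{eq:step} holds with $\vf$ and $\varepsilon$ in place of $\vD(1)$ and $\cB$.

\emph{Step 3: iteration.}
We show by induction on $k$ that the solution exists on $[0,k]$ and that
\begin{equation}\label{eq:ind}
\jb{k}^{e_1/\rho}L(\vu(k))+\jb{k}^{e_1}H(\vu(k))+\jb{k}^{e_0}\eta(\vu(k))\le M\varepsilon .
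\end{equation}
Assume this for all $j<k$.
Lemma \ref{lem:loc} extends the solution to $[0,k]$, and
\[
\vu(k)=S(k)\vu(0)+\sum_{j<k}S(k-1-j)\vD_j(1),
\]
where $\vD_j$ corresponds to the data $\vu(j)$.
By the induction hypothesis, $\cB(\vu(j))\lesssim(M\varepsilon)^\rho\jb{j}^{-e_1}$.
Since $e_1>1$,
\[
\sum_{j<k}\jb{k-j}^{-e}\jb{j}^{-e_1}\lesssim\jb{k}^{-e}\qquad(0\le e\le e_1).
\]
So \eqref{eq:step} bounds the first two terms of \eqref{eq:ind} by $C\varepsilon+C(M\varepsilon)^\rho$.
The same bound holds for $\jb{k}^{e_0}\|(1-P_1)\vu(k)\|_{\cH^s}$, by \eqref{eq:smooth} and exponential decay.
If $e_0\le e_1$, it holds for $\jb{k}^{e_0}\|P_1\vu(k)\|_{L^2}$ by \eqref{eq:step}.

If $e_0>e_1$, then $\rho<2$.
In this case we use \eqref{eq:step} for $j\le k/2$ and \eqref{eq:extra} for $j>k/2$.
Since $(\rho-1)e_0+n/(2\kappa)=e_1>1$, we have
\[
\sum_{k/2<j<k}\jb{k-j}^{-n/(2\kappa)}\jb{j}^{-\rho e_0}\lesssim\jb{k}^{-e_0},
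\]
and we obtain the same bound again.
Choosing $M$ large and then $\varepsilon$ small closes the induction.
The remaining assertions follow from Lemma \ref{lem:loc}. \qed

\subsection{Proof of Theorem \ref{thm:non}}
Suppose that $u$ is a global $\cH^s$-solution with data $u_0=\varepsilon\psi$, $u_1=0$.
Constants may now depend on $u$ and $\varepsilon$.

Put $\varphi_R(x):=\jb{x/R}^{-n-1}$.
The Fourier transform of $\varphi_1$ is $ce^{-|\xi|}$,
so the argument for \eqref{eq:K1} gives $|(-\Delta)^{\sigma/2}\varphi_R|\lesssim R^{-\sigma}\varphi_R$.
We insert $\Psi=(1-t/T)_+^k\varphi_R$ with $k\ge2\rho'$ into \eqref{eq:weak}.
Young's inequality yields
\begin{equation}\label{eq:test}
\frac12\int_0^T\!\!\int|u|^\rho\Psi+\Big(1+\frac kT\Big)\int u_0\varphi_R
\lesssim TR^n(T^{-2}+T^{-1}+R^{-\sigma})^{\rho'} .
\end{equation}
Note that $\sigma\rho'=\sigma+\kappa$.

\emph{Case {\rm(i)}.}
For $T=R^\sigma$ and $R\ge1$, the right-hand side of \eqref{eq:test} is $O(R^{n-\kappa})$.
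If $\kappa>n$, any nonzero $\psi\ge0$ in $C_c^\infty$ gives a contradiction as $R\to\infty$.
Otherwise take $\psi=\jb{x}^{-\nu}$ with $n/2+\alpha<\nu<\kappa$,
for which $\int u_0\varphi_R\gtrsim R^{n-\nu}$.

\emph{Case {\rm(ii)}.}
Take $\psi=|x|^{-\nu}e^{-|x|^2}$ with $\kappa<\nu<n/2-s$.
For $T=R^m$ and $R\le1$, \eqref{eq:test} gives $R^{n-\nu}\lesssim R^{n-\kappa}$.
This is false as $R\to0$.

\emph{Case {\rm(iii)}.}
By (ii), we may assume $y:=n/2-s\le\kappa$.
Take $\psi\in C_c^\infty$ equal to $x_1$ on $[-1,1]^n$, and write $x=(x_1,x')$.
Fix an integer $j\ge s+1$.
Since $|r|^\rho$ is not a polynomial on $(-1,1)$,
there is $h\in C_c^\infty(-1,1)$ with $\int|r|^\rho h^{(j)}(r)\,dr\ne0$.
Let $\zeta\in C_c^\infty(0,1)$ and $\phi\in C_c^\infty((-1,1)^{n-1})$ have integral $1$, and put
\[
\Psi:=\lambda^m\zeta(\lambda^mt)\,h^{(j)}(\lambda x_1)\,\phi(x').
\]
For $s'=s$ and $s'=s+1$ we have $\|\cL^*\Psi\|_{L^1_tH^{-s'}}\lesssim\lambda^{\sigma-s'-1/2}$.
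We approximate $u$ in $C([0,1];H^s)$ by smoother functions.
As $s\ge s^\sharp$, \eqref{eq:weak} then gives
\begin{equation}\label{eq:small}
\iint|u|^\rho\Psi=o(\lambda^{-\rho-1})\qquad(\lambda\to\infty).
\end{equation}

Let $r:=\max(2,\rho)$. Then $y+1<(n-1)/r$.
Indeed, for $r=2$ this says $s>3/2$.
For $r=\rho>2$ it follows from $n-1\ge2y+2\sigma+2\rho$ and $(\rho-2)y\le\sigma$.
Since $m>1$, Bernstein's inequality gives, for $0\le t\le\lambda^{-m}$,
\[
\|u(t)-u_0\|_{L^\infty_{x_1}L^r_{x'}}\lesssim
\sum_{\mu=1,2,4,\dots}\mu^{y-\frac{n-1}r}\min\big(1,(\mu/\lambda)^m\big)=o(\lambda^{-1}).
\]
On the support of $\Psi$ we have $|x_1|\le\lambda^{-1}$ and $u_0=\varepsilon x_1$. Therefore
\[
\iint|u|^\rho\Psi=\iint|u_0|^\rho\Psi+o(\lambda^{-\rho-1})=(c+o(1))\lambda^{-\rho-1}
\]
with $c\ne0$. This contradicts \eqref{eq:small}.

\emph{An outgoing test wave.}
In cases (iv) and (v) we may assume $\kappa\le n$, by (i).
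Since $\kappa>\rho n/2$, we then have
\[
\rho<2,\qquad n\ge\kappa>\sigma>2,\qquad (\rho-1)\frac n2<\min\Big(\frac n2,\sigma\Big).
\]
So Lemma \ref{lem:loc} applies at every regularity in $[1,s^*)$.
Take a nonzero $\phi\ge0$ in $C_c^\infty(1,2)$, and for large $\lambda$ put
\[
v(t,x):=\lambda^{-n/2}\int e^{i(x\cdot\xi-|\xi|-t\omega(\xi))}\phi(|\xi|/\lambda)\,d\xi,
\qquad R:=\lambda^{m-1}.
\]
Then $\|v(t)\|_{L^2}\sim1$. Let $0\le t\le1$.
Unless $|x|\sim1+Rt$, the phase is nonstationary, and $v=O((\lambda(1+Rt+|x|))^{-M})$ for every $M$.
For $|x|\sim1+Rt$ we use polar coordinates.
The Fourier transform of the surface measure of the sphere has the form $\sum_\pm e^{\pm ir}a_\pm(r)$,
with classical symbols $a_\pm$ of order $-(n-1)/2$ and nonzero leading terms \cite[Chapter VIII]{St}.
The second derivative of the radial phase has size $t\lambda^{m-2}$.
Van der Corput's lemma and the trivial bound give
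\begin{equation}\label{eq:v}
\|v(t)\|_{L^\infty}\lesssim(1+Rt)^{-\frac{n-1}2}\min\big(\lambda^{1/2},(Rt)^{-1/2}\big).
\end{equation}
The same bounds hold for $\lambda^{-m}\partial_tv$.

Let $\zeta$ be smooth, with $\zeta=1$ for $t\le\frac12$ and $\zeta=0$ for $t\ge1$.
Put $\Psi:=\zeta e^{t/2}v$. Then
\[
\cL^*\Psi=e^{t/2}(2\zeta'\partial_tv+\zeta''v),\qquad |\cL^*\Psi|\lesssim\lambda^mR^{-n/2}\varphi_R .
\]
Our data will be integrable, so \eqref{eq:test} with $T=R^\sigma$ gives
$\int_0^1\!\int|u|^\rho\varphi_R\lesssim R^{n-\kappa}$.
By H\"older's inequality, $I_\lambda(u):=\int_0^1\!\int u\,\cL^*\Psi$ satisfies
\begin{equation}\label{eq:upper}
|I_\lambda(u)|\lesssim\lambda^{m-s_\infty},\qquad s_\infty:=(m-1)\Big(\frac\kappa\rho-\frac n2\Big).
\end{equation}
The hypothesis on $\kappa$ says that $s_\infty>s$ in case (iv), and that $s_\infty>s^\sharp$ in case (v).

We shall contradict \eqref{eq:upper} by means of functions of the form
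\[
h_\nu(x)=\big||x|-1\big|^\nu h(|x|),\qquad h\in C_c^\infty(0,\infty),\quad h(1)\ne0,
\]
where $\nu>0$ is not an even integer.
Away from the origin, the one-dimensional Fourier transform of $|r|^\nu$ is a nonzero multiple of $|\tau|^{-\nu-1}$.
Hence, with $c_\pm\ne0$,
\[
\widehat{h_\nu}(\xi)=|\xi|^{-\frac{n+1}2-\nu}\big(c_+e^{i|\xi|}+c_-e^{-i|\xi|}+O(|\xi|^{-1})\big).
\]
It follows that $h_\nu\in H^{s'}$ for $s'<\nu+\frac12$, and that for each $j\in\mathbb Z$,
\begin{equation}\label{eq:pair}
\Big|\int h_\nu\,\omega(D)^jv(0)\,dx\Big|\sim\lambda^{mj-\nu-1/2}\qquad(\lambda\to\infty).
\end{equation}

\emph{Case {\rm(iv)}.}
Take $\psi=h_\nu$ with $s<\nu+\frac12<\min(s+\delta,s_\infty)$.
By Lemma \ref{lem:loc}, $u=w+D$ on $[0,1]$ and $|I_\lambda(D)|\lesssim\lambda^{m-s-\delta}$.
By \eqref{eq:weak} for the linear equation and \eqref{eq:pair},
\[
|I_\lambda(w)|=\Big|\int u_0\big(\tfrac12+i\omega(D)\big)v(0)\,dx\Big|\sim\lambda^{m-\nu-1/2}.
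\]
This contradicts \eqref{eq:upper}.

\emph{Case {\rm(v)}.}
Take $\psi=(|x|-1)\psi_0(|x|)$, where $\psi_0\ge0$, $\psi_0(1)>0$,
and both $\psi_0$ and $\psi_0^\rho$ belong to $C_c^\infty(0,\infty)$.
Then $\psi\in C_c^\infty$, and $|u_0|^\rho$ has the form $h_\rho$.

Since $(m-1)\rho>1$, we have $\sigma+\rho<s^*$.
By uniqueness in $\cH^1$, on $[0,1]$ the solution agrees with the function given by
Lemma \ref{lem:loc} at regularity $\sigma+\rho$.
From now on $u$ denotes that function, and $F:=|u|^\rho$.
We have $n\ge3$, and $n(m-1)\ge2s_\infty>2$.
So $\theta_1=g-1$ in Lemma \ref{lem:exp}.
By \eqref{eq:id}, \eqref{eq:th1} and \eqref{eq:smooth},
\begin{equation}\label{eq:Fa}
F\in L_x^{\frac{2n}{n+2}}H^a_t,\qquad ma>\frac m2+\rho+1 .
\end{equation}
Moreover $F\in L^\infty L^2$, so the equation shows that $\partial_t^2u$ is bounded in $L^2$ on $[-1,1]$.
As $\partial_tu(0)=0$, we obtain
\begin{equation}\label{eq:Ft}
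\|F(t)-F(0)\|_{L^{2/\rho}}\lesssim\|u(t)-u_0\|_{L^2}\lesssim t^2\qquad(t\in\R).
\end{equation}

Let $\Omega:=\lambda^{m-\epsilon}$ with a small $\epsilon>0$.
Let $F^\flat$ be the convolution of $F$ in time with $\Omega k(\Omega t)$,
where $\hat k\in C_c^\infty$ equals $1$ near $0$.
We interpolate \eqref{eq:v} with the $L^2$ bound. Since $n\ge3$, this gives
\[
\int_0^1\|v(t)\|_{L^{\frac{2n}{n-2}}}^2dt\lesssim
\int_0^1(1+Rt)^{-\frac{2(n-1)}n}(Rt)^{-\frac2n}dt\lesssim R^{-1}.
\]
For small $\epsilon$, \eqref{eq:Fa} and Minkowski's inequality therefore imply
\begin{equation}\label{eq:sharp}
\Big|\int_0^1\!\!\int(F-F^\flat)\Psi\Big|\lesssim\Omega^{-a}R^{-1/2}=o(\lambda^{-m-\rho-1/2}).
\end{equation}

Put $G:=\zeta e^{t/2}F^\flat$, so that $\|\partial_t^MG\|_{L^\infty L^2}\lesssim\Omega^M$.
Integrating by parts $M$ times in $t$, we get
\[
\int_0^\infty\!\!\int Gv=\sum_{j<M}\int\partial_t^jG(0)\,(i\omega(D))^{-j-1}v(0)\,dx+O(\lambda^{-\epsilon M}).
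\]
By \eqref{eq:Ft}, $\partial_t^jG(0)=2^{-j}F(0)+O(\Omega^{j-2})$ in $L^{2/\rho}$.
By \eqref{eq:v}, the norm of $\omega(D)^{-j-1}v(0)$ in the dual space is $O(\lambda^{1/2-m(j+1)})$.
Thus the error terms contribute $O(\lambda^{1/2-m}\Omega^{-2})$.
Now $(m-1)\rho>1$ and $\rho<2$ imply $2m>3>\rho+1$.
So this contribution is $o(\lambda^{-m-\rho-1/2})$ for small $\epsilon$.

By \eqref{eq:pair}, the main term with $j=0$ has size $\lambda^{-m-\rho-1/2}$,
and those with $j\ge1$ are of lower order.
The data terms in \eqref{eq:weak} decay faster than any power of $\lambda$, since $u_0\in C_c^\infty$.
Taking $M$ large and using \eqref{eq:sharp}, we conclude that
\[
|I_\lambda(u)|\sim\lambda^{-m-\rho-1/2}=\lambda^{m-s^\sharp}.
\]
This contradicts \eqref{eq:upper}. \qed

\subsection{Proofs of Corollaries \ref{cor:range} and \ref{cor:smooth}}
If $\sigma\ge4$, then $d=0$, and so
\[
\gamma_*=\min\Big(n,\ \frac n2+\alpha,\ \rho\Big(\frac n2+\frac s{m-1}\Big)\Big).
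\]
If $n\ge2\sigma$, the upper bound on $\rho$ in \eqref{eq:loc} means $s>n/2-\kappa$.
Corollary \ref{cor:range} therefore follows from Theorem \ref{thm:gwp} and Theorem \ref{thm:non}\,(i)--(iv).

For smooth data we take $\alpha$ large and $s\in(\sigma,s^*)$ close to $s^*$.
Then $n\le2s$ or $n>2\sigma$. Hence, for $\sigma\ge4$, (G) holds if
\begin{equation}\label{eq:G}
\frac n2-s^*<\kappa<\min\Big(n,\ \rho\Big(\frac n2+\frac{s^*}{m-1}\Big)\Big).
\end{equation}
Together with Theorem \ref{thm:non}\,(i) and (v), this proves Corollary \ref{cor:smooth}\,(a).

Let $\sigma=4$. Then $s^*=\min(\rho+\frac92,2\rho+3)\ge\rho+4$, so that $\kappa+s^*\ge9$.
This gives the first inequality in \eqref{eq:G} for $n\le17$.
By monotonicity, the second holds for all $\rho>1+4/n$ if $\rho(n/2+s^*)\ge n$ at $\rho=1+4/n$.
For $n\le16$ this follows from $s^*\ge5$.
For $n=17$ the left-hand side is $\frac{21}2+\frac{1953}{289}>17$.

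For $n\ge18$ and $\rho=1+4/n$, we have
\[
\rho\Big(\frac n2+s^\sharp\Big)=\frac n2+\frac{15}2+\frac{26}n+\frac{16}{n^2}<n=\kappa,
\]
because $\frac{26}{18}+\frac{16}{324}=\frac{121}{81}<\frac32$.
So Theorem \ref{thm:non}\,(v) applies for $\rho$ slightly larger than $1+4/n$. This proves (b). \qed

\appendix
\section{Proof of Lemma \ref{lem:1d}}\label{app}
We may assume $a'<\rho+\frac12$.
The condition \eqref{eq:N} is invariant under $\cN\mapsto c^{-\rho}\cN(c\,\cdot)$,
so we may also assume $\|f\|_{L^\infty}=1$.
Put $A:=\|f\|_{H^{a'}}$ and $p:=2\rho$.
Choose $\epsilon>0$ with $(1-\epsilon)a'>a$, and an integer $k\ge\max(2,a'/\epsilon)$.
Let $h>0$ be so small that $H:=h^{1-\epsilon}$ satisfies $2kh\le H\le1$.
Since $\|\cN(f)\|_{L^2}\lesssim A$, it suffices to prove that the $k$-th difference satisfies
\begin{equation}\label{eq:goal}
\|\Delta_h^k\cN(f)\|_{L^2}\lesssim H^{a'}A .
\end{equation}
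Let $g:=\sum_{\lambda\le1/H}f_\lambda$.
Then $\|\cN(f)-\cN(g)\|_{L^2}\lesssim H^{a'}A$, so we may replace $f$ by $g$ in \eqref{eq:goal}.
We have $\|f_\lambda\|_{L^p}^p\lesssim\lambda^{-2a'}A^2$ and $p+1>2a'$. Hence
\begin{equation}\label{eq:sum}
\Big(\sum_{\lambda\le1/H}(H\lambda)^l\|f_\lambda\|_{L^p}\Big)^p\lesssim H^{2a'}A^2
\qquad\Big(l\ge1+\frac1p\Big).
\end{equation}

For $j\in\mathbb Z$, put $x_j:=jH$ and
\[
d_j:=H|g'(x_j)|,\qquad e_j:=\sum_{i=2}^kH^i\sup_{|x-x_j|\le10H}|g^{(i)}(x)| .
\]
For $|x-x_j|\le H$, both $|g(x)-g(x_j)|$ and $H^i|g^{(i)}(x)|$, $1\le i\le k$, are at most $d_j+e_j$.
Call $j$ regular if $|g(x_j)|>2(d_j+e_j)$.
For regular $j$ and $|x-x_j|\le H/2$, the chain rule and \eqref{eq:N} give
\[
|\Delta_h^k\cN(g)(x)|\lesssim(h/H)^k|g(x)|^\rho\lesssim H^{a'}|g(x)|,
\]
which is acceptable.
For the other $j$, we have $|\Delta_h^k\cN(g)|\lesssim(d_j+e_j)^\rho$ on the same interval.
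So it remains to show that
\begin{equation}\label{eq:irr}
\sum_{j\text{ not regular}}H(d_j+e_j)^p\lesssim H^{2a'}A^2 .
\end{equation}

The Plancherel--P\'olya inequality for functions with frequencies $O(1/H)$ and \eqref{eq:sum} give
\[
\sum_jHe_j^p\lesssim\sum_{i=2}^k\|H^ig^{(i)}\|_{L^p}^p\lesssim H^{2a'}A^2 .
\]
This handles the indices with $d_j\le20e_j$.
Let $\mathcal J$ be the set of indices which are not regular and satisfy $d_j>20e_j$.
For $j\in\mathcal J$ we have $|g(x_j)|\le3d_j$, and $H|g'|\ge d_j/2$ on $|x-x_j|\le10H$.
So $g$ has a zero in this interval, and the interval lies in one component of $\{g'\ne0\}$.
Each component contains at most one zero of $g$, and therefore at most $21$ points $x_j$ with $j\in\mathcal J$.
Since $g'$ tends to $0$ at the ends of each component,
\[
\sum_{j\in\mathcal J}|g'(x_j)|^p\le21\,V_p(g')^p,\qquad
V_p(\phi):=\sup_{y_0<\dots<y_N}\Big(\sum_i|\phi(y_{i+1})-\phi(y_i)|^p\Big)^{1/p}.
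\]

If $\phi$ has frequencies $O(\lambda)$, then $V_p(\phi)\lesssim\lambda^{1/p}\|\phi\|_{L^p}$.
Indeed, on intervals shorter than $1/\lambda$ we have
$|\phi(y_{i+1})-\phi(y_i)|^p\le\lambda^{1-p}\int_{y_i}^{y_{i+1}}|\phi'|^p$, and we use Bernstein's inequality.
For the other intervals we apply the Plancherel--P\'olya inequality to the endpoints.
Since $V_p$ is a seminorm, we obtain
\[
\sum_{j\in\mathcal J}Hd_j^p\lesssim H^{p+1}V_p(g')^p
\lesssim\Big(\sum_{\lambda\le1/H}(H\lambda)^{1+1/p}\|f_\lambda\|_{L^p}\Big)^p .
\]
By \eqref{eq:sum}, this proves \eqref{eq:irr}. \qed

\begin{thebibliography}{00}

\bibitem{BM}
{\sc G. Bourdaud and Y. Meyer},
{\em Fonctions qui op\`erent sur les espaces de Sobolev},
J. Funct. Anal. {\bf 97} (1991), 351--360.

\bibitem{CFZ}
{\sc J. Chen, D. Fan, and C. Zhang},
{\em Estimates for damped fractional wave equations and applications},
Electron. J. Differential Equations {\bf 2015} (2015), 1--14.

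\bibitem{DF}
{\sc M. D'Abbicco and K. Fujiwara},
{\em A test function method for evolution equations with fractional powers of the Laplace operator},
arXiv:2005.12056.

\bibitem{FIW}
{\sc K. Fujiwara, M. Ikeda, and Y. Wakasugi},
{\em The Cauchy problem of the semilinear second order evolution equation with fractional Laplacian and damping},
arXiv:2003.09239.

\bibitem{Kar}
{\sc G. Karch},
{\em Selfsimilar profiles in large time asymptotics of solutions to damped wave equations},
Studia Math. {\bf 143} (2000), 175--197.

\bibitem{Kat}
{\sc D. Kateb},
{\em On the boundedness of the mapping $f\mapsto|f|^\mu$, $\mu>1$, on Besov spaces},
Math. Nachr. {\bf 248/249} (2003), 110--128.

\bibitem{Kato}
{\sc T. Kato},
{\em On nonlinear Schr\"odinger equations},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46} (1987), 113--129.

\bibitem{KT}
{\sc M. Keel and T. Tao},
{\em Endpoint Strichartz estimates},
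Amer. J. Math. {\bf 120} (1998), 955--980.

\bibitem{O}
{\sc P. Oswald},
{\em On the boundedness of the mapping $f\to|f|$ in Besov spaces},
Comment. Math. Univ. Carolin. {\bf 33} (1992), 57--66.

\bibitem{PDC}
{\sc D. A. Phan, T. A. Dao, and T. A. Cung},
{\em On the Cauchy problem for $\sigma$-evolution equations with time-dependent coefficients via upper decay indicators},
arXiv:2611.19532.

\bibitem{PT}
{\sc B. Pineau and M. A. Taylor},
{\em On the optimal Sobolev threshold for evolution equations with rough nonlinearities},
arXiv:2505.14966.

\bibitem{St}
{\sc E. M. Stein},
Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals,
Princeton University Press (1993).

\bibitem{TY}
{\sc G. Todorova and B. Yordanov},
{\em Critical exponent for a nonlinear wave equation with damping},
J. Differential Equations {\bf 174} (2001), 464--489.

\bibitem{Z}
{\sc Q. S. Zhang},
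{\em A blow-up result for a nonlinear wave equation with damping: the critical case},
C. R. Acad. Sci. Paris S\'er. I Math. {\bf 333} (2001), 109--114.

\end{thebibliography}
\end{document}
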